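\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\HC}{{\rm HC}^{\rm thres}_n}
\newcommand{\cH}{{\cal H}_n}
\newcommand{\cM}{{\cal M}_n}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\bf THRESHOLD HIGHER CRITICISM UNDER ARBITRARY SAMPLE SIZES, AND THE EXACT PRICE OF ADAPTATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chan (2023) proved that the threshold higher criticism (HC) test statistic attains the optimal phase transition for sparse exponential family mixtures, when the sample sizes are i.i.d.\ with a smooth convex rate function. We remove all conditions on the sample sizes and give the phase transition in closed form. We then look inside the transition, measuring the signal by the sum $\cH$ of squared Hellinger distances. A test that knows the alternative needs only $\cH \rightarrow \infty$. The threshold HC test statistic needs, in the worst case, exactly the order $(\log n)^3$. Summing instead of maximizing lowers this to an explicit quantity of order at most $\log n$, which for every choice of sample sizes is the best possible over ordered concave p-value distributions. If the exponential family is used then $(\tfrac14+o(1)) \log \log n$ suffices for all sample sizes, and the constant $\tfrac14$ cannot be lowered.
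\end{abstract}

\section{Introduction}

Optimality of the higher criticism (HC) test statistic was shown by Donoho and Jin (2004) for the normal mixtures of Ingster (1997), and for general i.i.d.\ mixtures by Cai and Wu (2014) and Kotekal (2021). Count data, in which some hypotheses are more informative than others, were studied by Arias-Castro and Wang (2015) and Donoho and Kipnis (2022). Ditzhaus and Janssen (2018) gave detectability criteria for non-identically distributed mixtures, and Chhor, Mukherjee and Sen (2022) obtained minimax rates for heteroscedastic normal means with signals in least favorable positions.

The work closest to ours is Chan (2023). He showed that the HC test statistic is suboptimal under unequal sample sizes, and that optimality is restored by maximizing it over thresholds on the sample size. His main result, Theorem 2, requires i.i.d.\ sample sizes of order $\log n$ whose rate function has a continuous, strictly increasing and unbounded derivative. This leaves out fixed sample sizes, and random ones with geometric, negative binomial or polynomial tails. It also determines the critical sparsity only up to a factor $n^{o(1)}$.

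In this paper we show that the threshold HC test statistic is optimal whatever the sample sizes are. The reason is that a larger sample gives a more powerful test at every level, and this ordering can replace the rate function. We then find how much signal is needed by this statistic, by the best test that uses only the ordering, and by the best test that uses the exponential family. An iterated logarithm price of adaptation is known for homogeneous normal mixtures, see Ingster (2001, 2002) and, for comparisons of tests on that scale, Porter and Stewart (2020). Our last result gives the price, with its constant, for general exponential families in a heterogeneous setting.

\subsection{Layout}

Section 2 sets up the problem. Section 3 gives the phase transition for arbitrary sample sizes. Section 4 treats tests based on ordered p-values, and Section 5 tests that use the exponential family. The proofs are in the supplement, Sections 6--10.

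\subsection{Notations}

The $k$-fold convolution of $F$ is $F^k$. Subscripts 0 and 1 on $P$ and $E$ refer to the global null and alternative, and we write $E_{\epsilon,\theta}$ when the alternative has to be displayed. A test $\phi$ is a function of the data with values in $[0,1]$. The letters $c$ and $C$ denote positive constants, free of $n$ and of the sample sizes, that may change from line to line.

\section{The heterogeneous setting}

Let $F_0$ be non-degenerate and let $dF_\theta(x) = e^{\theta x-\psi(\theta)} dF_0(x)$ for $\theta \in \Theta = \{ \theta : \psi(\theta)<\infty \}$. Let $\Theta^o$ be the interior of $\Theta$, $\mu = \psi'$ and $I(\mu(\theta)) = \theta \mu(\theta)-\psi(\theta)$.

There are $n$ independent cells. Cell $i$ has $K_i \geq 1$ observations, with sum $Y_i$. Under $H_0$ they are i.i.d.\ $F_0$. Under $H_1$ they are, with probability $\epsilon$, i.i.d.\ $F_\theta$ instead, so that
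\begin{equation} \label{model}
Y_i \sim (1-\epsilon) F_0^{K_i} + \epsilon F_\theta^{K_i}, \qquad 1 \leq i \leq n.
\end{equation}
The sample sizes are known and may depend on $n$. If they are random, with the same law under both hypotheses, we condition on them. Label the cells so that $K_1 \geq \cdots \geq K_n$, and let $n_k = \# \{ i : K_i \geq k \}$ and $r_i = n_{K_i} \geq i$.

Let $u_i$ be the upper tail p-value of $Y_i$, randomized so as to be uniform under $H_0$, and let $p_i = 2 \min(u_i,1-u_i)$. With $p_{(i)k}$ the $i$th smallest of $p_1, \ldots, p_{n_k}$, the statistic of Chan (2023) is
$$\HC = \max_{k \geq 1} \ \max_{1 \leq i \leq n_k/2} \frac{i-n_k p_{(i)k}}{\sqrt{n_k p_{(i)k}(1-p_{(i)k})}}.$$
A statistic $T_n$ is asymptotically powerful if $\inf_y [P_0(T_n \geq y)+P_1(T_n<y)]$ tends to 0, and asymptotically powerless if it tends to 1.

Let $g_i = e^{\theta Y_i-K_i \psi(\theta)}$. We measure the signal by
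\begin{equation} \label{H}
\cH = \cH(\epsilon) = \sum_{i=1}^n E_0 \big( \sqrt{1-\epsilon+\epsilon g_i}-1 \big)^2.
\end{equation}
It is classical, see Le Cam (1986), that the total variation distance between $P_0$ and $P_1$ is at most $\sqrt{\cH}$, and that their Hellinger affinity is at most $e^{-\cH/2}$. So all statistics are asymptotically powerless if $\cH \rightarrow 0$, and the likelihood ratio is asymptotically powerful if $\cH \rightarrow \infty$. Cai and Wu (2014) based their analysis on this fact. By convexity,
\begin{equation} \label{convex}
\cH(y \epsilon) \geq y \cH(\epsilon) \mbox{ for } 1 \leq y \leq \epsilon^{-1}.
\end{equation}

\section{Phase transitions for arbitrary sample sizes}

Let $\Lambda(s) = \psi(s \theta)-s \psi(\theta)$ and define
\begin{equation} \label{bn}
b_n = \max_{k \geq 1: \, n_k \geq 1} \ \min_{1 \leq s \leq 2} \frac{\log n_k + k \Lambda(s)}{s \log n}.
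\end{equation}
The function $\Lambda$ is convex with $\Lambda(0)=\Lambda(1)=0$. Taking $k=1$ and $s=1$ in turn shows that $\tfrac12 \leq b_n \leq 1$.

\begin{thm} \label{thm1}
Consider {\rm (\ref{model})} with arbitrary sample sizes, $\epsilon = n^{-\beta}$, and fixed $F_0$ and $\theta \neq 0$ such that $2 \theta \in \Theta^o$.

\smallskip \noindent {\rm (a)} If $\beta > \limsup b_n$ then all test statistics are asymptotically powerless.

\smallskip \noindent {\rm (b)} If $\max(\beta,\tfrac12) < \liminf b_n$ then $\HC$ is asymptotically powerful.

\smallskip \noindent {\rm (c)} If $\beta < \liminf b_n$ then the statistic $S_n$ in {\rm (\ref{Sn})} is asymptotically powerful.
\end{thm}

{\sc Remarks}. The condition $2 \theta \in \Theta^o$ serves only to obtain the closed form (\ref{bn}). Optimality of $\HC$ holds without it, by Theorem \ref{thm2} below. The $\tfrac12$ in (b) cannot be dropped: if $F_0$ is Bernoulli($\tfrac12$) and $K_i \equiv 1$ then $p_i$ is uniform for every $\theta$.

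\medskip
{\sc Example} 1. Let the $K_i$ be i.i.d.\ with $P(K_i \geq a \log n) = n^{-J(a)+o(1)}$ for all $a>0$, where $J$ is any continuous non-decreasing function with $J(0)=0$. Then $b_n$ converges in probability to
$$b = \sup_{a \geq 0} \ \min_{1 \leq s \leq 2} \tfrac{1}{s} [1-J(a)+a \Lambda(s)].$$
Under the conditions of Chan (2023) this is his curve $b_J(\theta)$, the case $s=2$ being its unconstrained part.

Geometric sample sizes have $J(a)=a/a_*$ for some $a_*>0$, and are not covered by those conditions. Here $b=1/s_*$, where $s_* = \max \{ s \leq 2 : \Lambda(s) \leq 1/a_* \}$. To see this take $s=s_*$ for the upper bound. For the lower bound take $a=1/(s_* \Lambda'(s_*))$ if $s_*<2$, and $a=0$ otherwise.

\medskip
{\sc Example} 2. In the low count frequency table problem of Donoho and Kipnis (2022), as formulated by Chan (2023), $F_0$ is Bernoulli($\tfrac12$) and $\theta=-\infty$. The proof of Theorem \ref{thm1} applies with $\Lambda(s)=(s-1) \log 2$. For any cell totals,
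$$b_n \log n = \max_{k: \, n_k \geq 1} \min \{ \log n_k, \tfrac12 \log (2^k n_k) \}.$$

\section{Tests based on ordered p-values}

In this section we keep only two features of (\ref{model}). The $u_i$ are independent, they are uniform under $H_0$, and under $H_1$ the following hold.

\smallskip \noindent
(B1) $P_1(u_i \leq t) = (1-\epsilon)t+\epsilon G_i(t)$, where $G_i$ is a continuous concave distribution function on $[0,1]$ with $G_i(0)=0$.

\smallskip \noindent
(B2) $G_i \geq G_j$ whenever $K_i \geq K_j$.

\smallskip \noindent
We define $\cH$ by (\ref{H}) with $g_i=G_i'(u_i)$. Both $\epsilon$ and the $G_i$ may depend on $n$.

In (\ref{model}) with $\theta>0$, $G_i(t)$ is the power of the Neyman--Pearson test of level $t$ based on $K_i$ observations. It is concave in $t$, and non-decreasing in $K_i$ because a test may ignore observations. So (B1) and (B2) hold. They also hold if each cell draws its own $\theta \geq 0$ from a common distribution. The statistics below are unchanged when all $u_i$ are replaced by $1-u_i$, so $\theta<0$ is covered too.

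\subsection{The signal needed by the threshold HC test statistic}

\begin{thm} \label{thm2}
{\rm (a)} Assume {\rm (B1)} and {\rm (B2)}, with arbitrary sample sizes. If
$$\cH(\min(\epsilon,n^{-1/2}))/(\log n)^3 \rightarrow \infty$$
then $\HC$ is asymptotically powerful.

\smallskip \noindent {\rm (b)} Let $w_n = o((\log n)^3)$. There are sample sizes and exponential families, depending on $n$, such that in {\rm (\ref{model})} with $\theta=1$ and $\epsilon=n^{-1/2}$ we have $\cH \geq w_n$ for large $n$, and yet $\HC$ is asymptotically powerless.
\end{thm}

Suppose that some statistic has risk bounded away from 1 at sparsity $\epsilon$. By (a) and (\ref{convex}), $\HC$ is asymptotically powerful at sparsity $\epsilon (\log n)^4$, provided this is at most $n^{-1/2}$. Thus $\HC$ has the optimal phase transition throughout the sparse regime, with no assumption on $F_0$, $\theta$ or the sample sizes.

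\subsection{Optimality via summation}

Let $m_1=\min_i r_i$ and $m_{j+1} = \min \{ r_i : r_i \geq 2m_j \}$, stopping at $m_q$ when this set is empty. Let $l_j = \lceil \log_2 (2m_j) \rceil$ and
$$\Gamma = \{ (m_j,2^{-l}), \ (m_j,1-2^{-l}) : 1 \leq j \leq q, \ 1 \leq l \leq l_j \}, \qquad d_n = \# \Gamma.$$
Since $l_j \geq j$ and $2m_q>n$,
\begin{equation} \label{dn}
\max(q^2, \log_2 n) \leq d_n \leq C (\log n)^2.
\end{equation}
For $\gamma=(m,t) \in \Gamma$ let $\lambda_\gamma = mt(1-t)$, and define
\begin{equation} \label{Sn}
Z_\gamma = \frac{\# \{ i \leq m : u_i \leq t \}-mt}{\sqrt{\lambda_\gamma}}, \qquad S_n = \frac{1}{\sqrt{d_n}} \sum_{\gamma \in \Gamma} (Z_\gamma^2-1).
\end{equation}
This is a statistic of the type of Anderson and Darling (1952), on a logarithmic grid in both the rank and the p-value. Averaging in place of maximizing was advocated for sparse mixtures by Walther (2013).

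\begin{thm} \label{thm3}
Let the sample sizes be arbitrary.

\smallskip \noindent {\rm (a)} Under {\rm (B1)} and {\rm (B2)}, $S_n$ is asymptotically powerful if $\cH/\sqrt{d_n} \rightarrow \infty$.

\smallskip \noindent {\rm (b)} Let $w_n=o(\sqrt{d_n})$. For large $n$ there is a finite family of alternatives satisfying {\rm (B1)}, {\rm (B2)} and $\cH \geq w_n$, over which the average power of every test $\phi$ is at most $E_0 \phi+o(1)$.
\end{thm}

The critical order $\sqrt{d_n}$ is therefore exact for each choice of sample sizes. It ranges from $\sqrt{\log n}$, when the $K_i$ are equal, to $\log n$, when they are distinct. There is no restriction to the sparse regime.

\section{Tests that use the exponential family}

We return to (\ref{model}) with $F_0$ fixed and known, and with $\epsilon$ and $\theta$ unknown. Let $\pi_n(\alpha;\epsilon,\theta)$ be the power of the most powerful test of level $\alpha$ against $(\epsilon,\theta)$. We show that not knowing $(\epsilon,\theta)$ amounts to lowering the level to about $(\log n)^{-1/2}$. Let
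$$\alpha_n^- = (\log n)^{-1/2} (\log \log n)^{-4}, \qquad \alpha_n^+ = (\log n)^{-1/2} (\log \log n)^{2}.$$

\begin{thm} \label{thm4}
Let $\Theta_0 \subset \Theta^o \setminus \{0\}$ be a compact interval of positive length, and let $\delta>0$.

\smallskip \noindent {\rm (a)} For arbitrary sample sizes there are tests $\phi_n$ with $E_0 \phi_n \rightarrow 0$ and
$$E_{\epsilon,\theta} \phi_n \geq \pi_n(\alpha_n^-;\epsilon,\theta)-o(1) \mbox{ uniformly over } 0 \leq \epsilon \leq 1, \ \theta \in \Theta_0.$$
Their power tends to $1$ uniformly over those $(\epsilon,\theta)$ with $\cH \geq (\tfrac14+\delta) \log \log n$.

\smallskip \noindent {\rm (b)} Let the $K_i$ be i.i.d.\ $\max(1,{\rm Poisson}(a_0 \log n))$, and assume that $2 \theta \in \Theta^o$ and $a_0 I(\mu(\theta))<1$ for $\theta \in \Theta_0$. With probability tending to $1$ the sample sizes are such that, uniformly over all tests $\phi$ and functions $\epsilon(\theta)$,
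$$\inf_{\theta \in \Theta_0} [E_{\epsilon(\theta),\theta} \phi - \pi_n(\alpha_n^+;\epsilon(\theta),\theta)] \leq E_0 \phi+o(1).$$

\noindent {\rm (c)} In the setting of {\rm (b)}, $\inf_{\theta \in \Theta_0} E_{\epsilon(\theta),\theta} \phi \leq E_0 \phi+o(1)$ if $\cH=o(\log \log n)$ uniformly along the curve $(\epsilon(\theta),\theta)$. If $\Theta_0$ lies in a small enough neighborhood of $0$, this holds as soon as $\cH \leq (\tfrac14-\delta) \log \log n$ along the curve.
\end{thm}

{\sc Remarks}. Poisson sample sizes are the leading example of Chan (2023), and $a_0 I(\mu(\theta)) \leq 1$ is the range of his phase transition curve. So (b) and (c) apply also to the very sparse part of the curve. Near $\theta=0$ the proof shows that the adaptive detection boundary, with its exact constant, is
$$\epsilon^2 \sum_{i=1}^n (e^{K_i[\psi(2 \theta)-2 \psi(\theta)]}-1) = \log \log n.$$
Part (a) is thus unimprovable as a statement about all sample sizes. Some particular sample sizes allow a smaller price, and we do not determine it for each of them.

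\bigskip
\begin{center}
{\bf SUPPLEMENT: PROOFS}
\end{center}

\section{Preliminary bounds}

Throughout, $\ell=\log n$, $\ell_2=\log \log n$ and $n$ is large. By symmetry we take $\theta>0$. Let $h_i=\epsilon(g_i-1)$, $\kappa(h)=(\sqrt{1+h}-1)^2$ and $\chi(y)=y^2/(1+y)$. Then $\cH=\sum_i E_0 \kappa(h_i)$, $\chi$ is convex, and for $h \geq -1$ and $y \geq 0$,
\begin{equation} \label{elem}
\tfrac16 \min(h^2,|h|) \leq \kappa(h) \leq \min(h^2,|h|), \qquad \tfrac12 \min(y^2,y) \leq \chi(y) \leq \min(y^2,y).
\end{equation}

\subsection{The threshold HC test statistic under the global null}

Let $N(m,t)=\# \{ i \leq m : p_i \leq t \}$ and $Z(m,t)=[N(m,t)-mt]/\sqrt{mt(1-t)}$. A positive term of $\HC$ has $p_{(i)k}<\tfrac12$, and is at most $Z(n_k,p_{(i)k})$.

\begin{lem} \label{null}
{\rm (a)} For $0<\delta \leq 1$ and $y>0$,
$$P_0 \big( \sup \{ |Z(m,t)| : m \leq n, \ \delta/m \leq t \leq \tfrac12 \} \geq y \big) \leq C(\ell^2+\ell \delta^{-2})/y^6.$$
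{\rm (b)} For $y \geq 1$, $P_0(\HC \geq y \sqrt{\ell}) \leq C/y$.
\end{lem}

\begin{proof}
(a) Extend the $p_i$ to an infinite i.i.d.\ sequence. The process $[N(m,t)-mt]/(1-t)$ is a martingale in $t$, and the supremum of its absolute value over $t \leq T$ is a submartingale in $m$. Apply Doob's inequality twice, as in Cairoli (1970). For powers of two $M \geq 1$ and $T \leq \tfrac12$ this gives
$$E_0 \sup_{M/2<m \leq M, \ T/2<t \leq T} |Z(m,t)|^6 \leq \frac{C E_0|N(M,T)-MT|^6}{(MT)^3} \leq C[1+(MT)^{-2}].$$
Sum over $M \leq 2n$ and $MT \geq \delta$, and use Markov's inequality.

(b) Let $\delta=1/(y \ell)$. Outside an event of probability at most $\delta(1+\ell) \leq 2/y$ we have $p_i>\delta/i$ for all $i$, so that $p_{(i)k}>\delta/n_k$ for all $i$ and $k$. Now apply (a) with $y \sqrt{\ell}$ in place of $y$.
\end{proof}

\subsection{Discretization of the Hellinger distance}

Let $\Delta_i(t)=G_i(t)-t$ and $\bar \Delta_m=m^{-1} \sum_{i \leq m} \Delta_i$. These functions are concave, non-negative, and zero at 0 and 1. The vector $Z=(Z_\gamma)$ has mean $\nu$ under $H_1$, where
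$$\nu_\gamma = \epsilon m \bar \Delta_m(t)/\sqrt{\lambda_\gamma} \mbox{ for } \gamma=(m,t).$$
Since $\tfrac14 < m_j 2^{-l_j} \leq \tfrac12$, summing geometric series gives
\begin{equation} \label{lam}
\lambda_\gamma \geq \tfrac18, \qquad \sum_\gamma (\lambda_\gamma^{-1/2}+\lambda_\gamma^{-1}) \leq Cq.
\end{equation}

\begin{lem} \label{disc}
Under {\rm (B1)} and {\rm (B2)}, $\cH \leq 3 \| \nu \|^2+5q$.
\end{lem}

\begin{proof}
Each $r_i$ lies in $[m_j,2m_j)$ for exactly one $j$. Fix $j$, write $m=m_j$ and $\tau=2^{-l_j}$, and take a cell $i$ with $m \leq r_i<2m$. There are fewer than $2m$ such cells. The first $m$ cells have sample size at least $K_i$, so $\Delta_i \leq \bar \Delta_m$. Regard $h_i=\epsilon \Delta_i'$ as a function on $[0,1]$. By concavity,
$$|h_i(u)| \leq \frac{\epsilon \Delta_i(u)}{\min(u,1-u)} \leq \frac{\epsilon \bar \Delta_m(u)}{\min(u,1-u)}.$$
Moreover $\bar \Delta_m(u)/u$ is non-increasing and $\bar \Delta_m(u)/(1-u)$ is non-decreasing. Hence for $t=2^{-l}$ with $2 \leq l \leq l_j$,
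$$\int_t^{2t} h_i^2 \leq \frac{\nu_{(m,t)}^2}{m}, \qquad \int_{1-2t}^{1-t} h_i^2 \leq \frac{\nu_{(m,1-t)}^2}{m}.$$
These intervals cover $[\tau,1-\tau]$. On the two end intervals use $|h_i| \leq h_i+2$ to get
$$\int_0^\tau |h_i| + \int_{1-\tau}^1 |h_i| \leq \epsilon \Delta_i(\tau)+4 \tau \leq \frac{\nu_{(m,\tau)}+2}{m}.$$
By (\ref{elem}), $\cH \leq 2 \| \nu \|^2+\sum_j (2 \nu_{(m_j,2^{-l_j})}+4)$. The lemma follows from $2y \leq y^2+1$.
\end{proof}

\subsection{Exponential family estimates}

Let $\cM=\cM(\epsilon,\theta)=\sum_i E_0 \chi(\epsilon g_i)$ and $U_k=\min_{1 \leq s \leq 2} \epsilon^s e^{k \Lambda(s)}$, and let $s_k$ attain this minimum.

\begin{lem} \label{expo}
The following hold uniformly over $0<\epsilon \leq 1$ and over $\theta$ in a compact subset of $\Theta^o \setminus \{0\}$. In {\rm (b)} and {\rm (c)} assume that $2 \theta \in \Theta^o$ on this subset, and let $K_i=k$.

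\smallskip \noindent {\rm (a)} $n \epsilon^2 \leq C \cH$ and $c \cH \leq \cM \leq C \cH$.

\smallskip \noindent {\rm (b)} $E_0 \kappa(h_i) \leq \epsilon^2+U_k$ and $E_0 \chi(\epsilon g_i) \geq c U_k/\sqrt{k}$.

\smallskip \noindent {\rm (c)} If $s_k$ is bounded away from $1$ then $E_0[\epsilon g_i \log_+(\epsilon g_i)] \leq C U_k/\sqrt{k}$.
\end{lem}

\begin{proof}
(a) The total variation distance between the two laws of $Y_i$ is at least $\epsilon$ times that between $F_0$ and $F_\theta$. So $E_0 \kappa(h_i) \geq c \epsilon^2$. By Jensen's inequality $E_0 \chi(\epsilon g_i) \geq \epsilon^2/2$. By (\ref{elem}) and $\epsilon g_i=h_i+\epsilon$, each of $\kappa(h_i)$ and $\chi(\epsilon g_i)$ is at most $C$ times the other plus $C \epsilon^2$.

(b) By (\ref{elem}), $\kappa(h_i) \leq \epsilon^2+(\epsilon g_i)^s$ for $1 \leq s \leq 2$, and $E_0 g_i^s=e^{k \Lambda(s)}$. This proves the first bound.

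Let $s=s_k$ and $W=\log(\epsilon g_i)$, and let $\tilde P$ and $\tilde E$ refer to observations from $F_{s \theta}$. By a change of measure,
$$E_0 \min(e^W,e^{2W}) = U_k \tilde E \exp \{ -(s-1)W_+-(2-s)W_- \}.$$
The mean $\tilde E W=\log \epsilon+k \Lambda'(s)$ is zero if $1<s<2$, non-negative if $s=1$, and non-positive if $s=2$. In each case $(s-1)W_++(2-s)W_- \leq |W-\tilde EW|$. Under $\tilde P$, $W$ is a constant plus a sum of $k$ i.i.d.\ terms, whose variance and third absolute central moment are bounded away from 0 and $\infty$. The Berry--Esseen theorem, with Chebyshev's inequality for bounded $k$, gives for $C$ large
$$\tilde P(|W-\tilde EW| \leq C) \geq c/\sqrt{k}, \qquad \sup_y \tilde P(y \leq W<y+1) \leq C/\sqrt{k}.$$
The first of these proves the second bound in (b).

(c) The left side equals $U_k \tilde E[W_+ e^{-(s-1)W}]$. Split the range of $W$ into unit intervals and use the second inequality above.
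\end{proof}

\begin{lem} \label{chern}
For $0<s \leq \tfrac12$,
$$1-\pi_n(\alpha;\epsilon,\theta) \leq \alpha^{-s} \exp \{ -2s(1-s)(1-\epsilon)^{1/2-s} \cH \}.$$
\end{lem}

\begin{proof}
Let $L=\prod_i(1+h_i)$. The test $\one \{ L>1/\alpha \}$ has level $\alpha$, and $P_1(L \leq 1/\alpha) \leq \alpha^{-s} \prod_i E_0(1+h_i)^{1-s}$. The functions $1+(1-s)h-(1+h)^{1-s}$ and $\kappa(h)$ vanish at 0 together with their derivatives. The ratio of their second derivatives is $2s(1-s)(1+h)^{1/2-s}$. Since $h_i \geq -\epsilon$ and $E_0h_i=0$, the bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{Asymptotically powerless}

Let $\beta \geq b_n$. For a cell with $K_i=k$, the value of $s$ that attains the minimum in (\ref{bn}) gives $U_k \leq n^{s(b_n-\beta)}/n_k \leq n^{b_n-\beta}/r_i$. Since $\sum_i r_i^{-1} \leq 1+\ell$ and $b_n \geq \tfrac12$, Lemma \ref{expo}(b) gives
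$$\cH \leq n^{1-2 \beta}+(1+\ell) n^{b_n-\beta} \leq (2+\ell) n^{b_n-\beta}.$$
This proves (a).

\subsection{Asymptotically powerful}

Let $k_0=\lceil \ell/\Lambda'(1) \rceil$, where $\Lambda'(1)=I(\mu(\theta))>0$. For $k \geq k_0$ convexity gives $k \Lambda(s) \geq (s-1) \ell$. The minimum in (\ref{bn}) is then $(\log n_k)/\ell$, which is non-increasing in $k$. So the maximum in (\ref{bn}) is attained at some $k \leq k_0$.

For this $k$ and $\beta \leq b_n$ we have $n_kU_k \geq n^{b_n-\beta}$. By Jensen's inequality, conditionally on the first $k$ observations of a cell, $E_0 \chi(\epsilon g_i)$ is non-decreasing in $K_i$. Hence by Lemma \ref{expo},
$$\cH(n^{-\beta}) \geq c n_k U_k/\sqrt{k} \geq c n^{b_n-\beta}/\sqrt{\ell}.$$
Part (b) follows from Theorem \ref{thm2}(a), on applying this bound with $\max(\beta,\tfrac12)$ in place of $\beta$. Part (c) follows from Theorem \ref{thm3}(a) and (\ref{dn}). \qed

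\section{Proof of Theorem \ref{thm2}}

\subsection{Asymptotically powerful}

Let $\epsilon'=\min(\epsilon,n^{-1/2})$, and let $\nu'$ be the vector $\nu$ at sparsity $\epsilon'$. Call $\gamma=(m,t)$ useful if $t \leq \tfrac18$ and $\bar \Delta_m(t) \geq 2t$. If $\gamma$ is not useful then $\bar \Delta_m(t) \leq 8 \min(t,1-t)$, so $(\nu'_\gamma)^2 \leq 128 (\epsilon')^2 m \min(t,1-t)$. As $\sum_j m_j \leq 2n$, these terms add up to at most 512. By Lemma \ref{disc} and (\ref{dn}), there is a useful $\gamma=(m,t)$ with
$$\nu_\gamma^2/\ell \geq (\nu'_\gamma)^2/\ell \geq c[\cH(\epsilon')-C \ell]/\ell^3 \rightarrow \infty.$$

Let $N=N(m,2t)$. Since $P_1(p_i \leq 2t) \geq 2t(1-\epsilon)+\epsilon G_i(t)$,
$$E_1N-2mt \geq \epsilon m [\bar \Delta_m(t)-t] \geq \tfrac12 \nu_\gamma \sqrt{\lambda_\gamma}.$$
Also ${\rm Var}_1 N \leq E_1N$ and $\lambda_\gamma \geq \max(\tfrac18,\tfrac{mt}{2})$. By Chebyshev's inequality, $P_1(Z(m,2t) \geq c \nu_\gamma) \rightarrow 1$.

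We have $m=n_k$ for some $k$, and $m>2$ because $t \leq \tfrac18$. Suppose that $Z(m,2t)>0$ and let $i=\min(N,\lfloor m/2 \rfloor)$. Then $p_{(i)k} \leq 2t$. Moreover $i-2mt \geq (N-2mt)/12$, because $\lfloor m/2 \rfloor-2mt \geq m/3-m/4$. The function $(i-mp)/\sqrt{mp(1-p)}$ is decreasing in $p$, so $\HC \geq Z(m,2t)/12$. Thus $\HC/\sqrt{\ell} \rightarrow \infty$ in probability under $H_1$, and Lemma \ref{null}(b) completes the proof of (a). \qed

\subsection{Asymptotically powerless}

Let $K_i=\min(\lfloor n/i \rfloor, \lfloor n^{0.1} \rfloor)$. Then $2 \leq r_i=\lfloor n/K_i \rfloor$, and $r_i \leq 2i$ for $i>2n^{0.9}$. Hence
\begin{equation} \label{zipf}
\sum_i r_i^{-1} \geq c \ell, \qquad cn \ell \leq \sum_i K_i \leq Cn \ell, \qquad \sum_{i \leq m} \sqrt{K_i} \leq 2 \sqrt{nm}.
\end{equation}
Let $1 \leq \eta=o(\sqrt{\ell})$, $v_0=n^{-0.9}$ and $v_1=n^{-0.8}$, and define
$$\zeta(v)=\eta (v+v_0)^{-1/2} \one \{ v \leq v_1 \}, \qquad \varrho=\int_0^1 \zeta \leq 2 \eta n^{-0.4}.$$
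Let $F_0$ be the law of $\log[1-\varrho+\zeta(V)]$, with $V$ uniform on $(0,1)$. Then $\psi(1)=0$, and $F_1$ is obtained by replacing $V$, with probability $\varrho$, by a draw from the density $\zeta/\varrho$.

Consider the event that exactly one of the $K_i$ variables $V$ in cell $i$ is at most $v_1$, and call its value $v$. Under $H_0$, $v$ has sub-density at least $K_i/2$ on $[0,v_1]$. On this event $\tfrac12 \epsilon \zeta(v) \leq h_i \leq \epsilon \zeta(v) \leq 1$. By (\ref{elem}) and (\ref{zipf}),
$$\cH \geq c \epsilon^2 \sum_i K_i \int_0^1 \zeta^2 \geq c \eta^2 \ell^2.$$
So $\eta$ can be chosen to make $\cH \geq w_n$.

Generate data under $H_0$, marking the associated quantities with a superscript 0. Obtain data under $H_1$ from them by making the replacements in the non-null cells. Cells with no replacement keep their p-values. The probability that some cell has a replacement together with a second variable in $[0,v_1]$ is at most $\epsilon \sum_i K_i^2 \varrho(\varrho+v_1) \rightarrow 0$. Outside this event, a cell with replacement value $v$ has
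$$K_iv/2 \leq 1-(1-v)^{K_i} \leq u_i \leq K_iv_1 \leq \tfrac12,$$
so that $p_i \geq K_iv$. Therefore $N(m,t) \leq N^0(m,t)+R(m,t)$, where $R(m,t)$ counts the cells $i \leq m$ that have a replacement value at most $t/K_i$. This is a sum of independent indicators, and by (\ref{zipf}),
$$ER(m,t) \leq \epsilon \sum_{i \leq m} K_i \int_0^{t/K_i} \zeta \leq \eta \min(4 \sqrt{mt}, \ mt \, n^{-0.05}).$$
Round $m$ and $t$ up to powers of two, with $m$ capped at $n$. Apply Markov's and Chebyshev's inequalities at the resulting $O(\ell^2)$ points. With probability tending to 1, simultaneously in $m$ and $t$,
$$R(m,t)=0 \mbox{ if } mt \leq n^{0.01}, \qquad R(m,t) \leq C \eta \sqrt{mt} \mbox{ otherwise.}$$

Take a positive term of $\HC$ under $H_1$, with $m=n_k$ and $t=p_{(i)k}$. If $mt \leq n^{0.01}$ then $N^0(m,t) \geq i$. So $p^0_{(i)k} \leq t$, and the term is at most the corresponding null term. Otherwise the term is at most $|Z^0(m,t)|+C \eta$. By Lemma \ref{null}(a) with $\delta=1$, this is $o_p(\sqrt{\ell})$ uniformly in $m$ and $t$.

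On the other hand let $y_n=\min_i r_ip_i^0$. By (\ref{zipf}), $P(y_n>y) \leq e^{-cy \ell}$. When $y_n \leq 1$ the null statistic is at least $(1-y_n)/\sqrt{y_n}$, and so it exceeds any $o_p(\sqrt{\ell})$ quantity with probability tending to 1. Hence, with probability tending to 1, the statistic under $H_1$ does not exceed the statistic under $H_0$. This proves (b). \qed

\section{Proof of Theorem \ref{thm3}}

Write $d=d_n$. For $\gamma=(m,t)$ let
$$\xi_{i \gamma}=\one \{ i \leq m \} (\one \{ u_i \leq t \}-t)/\sqrt{\lambda_\gamma},$$
so that $Z=\sum_i \xi_i$. The null covariance matrix $\Sigma$ of $Z$ has entries
$$\Sigma_{\gamma \gamma'} = \Big( \frac{\min(m,m')}{\max(m,m')} \cdot \frac{\min(o,o')}{\max(o,o')} \Big)^{1/2}, \qquad o=\frac{t}{1-t}, \quad o'=\frac{t'}{1-t'}.$$
Consecutive grid values of $m$, and of $o$, differ by a factor of at least 2. So the row sums of $\Sigma$, and hence its operator norm, are at most $(1+2 \sum_{l \geq 1} 2^{-l/2})^2<34$.

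\subsection{Asymptotically powerful}

Under $H_0$, write $\|Z\|^2-d=\sum_{i \neq i'} \langle \xi_i,\xi_{i'} \rangle+\sum_\gamma (\sum_i \xi_{i \gamma}^2-1)$. The first sum has second moment at most $2 \, {\rm tr} \, \Sigma^2 \leq 68d$. In the second sum the term $\gamma$ has mean 0 and variance at most $\lambda_\gamma^{-1}$, because $\xi_{i \gamma}^2 \leq \lambda_\gamma^{-1}$. By (\ref{lam}) and (\ref{dn}), $S_n=O_p(1)$.

Under $H_1$, Lemma \ref{disc} and (\ref{dn}) give $\| \nu \|^2/\sqrt{d} \rightarrow \infty$. So by (\ref{lam}),
$$R := \sum_\gamma \nu_\gamma \lambda_\gamma^{-1/2} \leq C \sqrt{q} \, \| \nu \| = o(\| \nu \|^2).$$
Realize $u_i$ as the quantile transform of a uniform variable $v_i$. Let $\xi_i^0$ and $Z^0$ be computed from the $v_i$. Then $Z=Z^0+\nu+\omega$, where $\omega=\sum_i \omega_i$ and
$$\omega_{i \gamma}=\one \{ i \leq m \} \big[ \one \{ t<v_i \leq t+\epsilon \Delta_i(t) \}-\epsilon \Delta_i(t) \big]/\sqrt{\lambda_\gamma}.$$
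The pairs $(\xi_i^0,\omega_i)$ are independent with mean zero. We have $E \| \omega \|^2 \leq R$ and $\sum_i E|\omega_{i \gamma}| \leq 2 \nu_\gamma$. Consequently
\begin{gather*}
E \langle Z^0,\nu \rangle^2 \leq 34 \| \nu \|^2, \qquad E \Big| \sum_i \langle \xi_i^0,\omega_i \rangle \Big| \leq 2R, \\
E \Big( \sum_{i \neq i'} \langle \xi_i^0,\omega_{i'} \rangle \Big)^2 \leq 2 \sum_{i'} E(\omega_{i'}^\top \Sigma \omega_{i'}) \leq 68R.
\end{gather*}
It follows that $\|Z\|^2=\|Z^0\|^2+[1+o_p(1)] \| \nu \|^2$. Hence $S_n \rightarrow \infty$ in probability, which proves (a). \qed

\subsection{Asymptotically powerless}

We use a second moment argument with a prior on sparse subsets, in the manner of Baraud (2002) and Ingster and Suslina (2003). We may assume that $w_n \geq 1$. Let $k=\lceil 6w_n \rceil=o(\sqrt{d})$.

Only $O(q \log d)=o(d)$ points of $\Gamma$ have $\lambda_\gamma<d$. From the other points form $k$ disjoint groups, each of size $s=\lfloor d/(2k) \rfloor$. For a set $\sigma$ consisting of one point from each group, let $u_i$ have density $1+h_i$, where $h_i=\sum_{\gamma \in \sigma} \xi_{i \gamma}$ is regarded as a function of $u_i$.

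Then $|h_i| \leq k/\sqrt{d}$, and $h_i$ is non-increasing with integral zero. So (B1) holds with $\epsilon=k/\sqrt{d}$. Condition (B2) holds because each set $\{ i \leq m_j \}$ is a set of the form $\{ i : K_i \geq k' \}$. By (\ref{elem}),
$$\cH \geq \tfrac16 \sum_{\gamma,\gamma' \in \sigma} \Sigma_{\gamma \gamma'} \geq k/6 \geq w_n.$$

Let $\bar L$ be the likelihood ratio averaged over $\sigma$. Let $\sigma$ and $\sigma'$ be independent and uniformly distributed, and let $y_\gamma=\sum_{\gamma' \in \sigma'} \Sigma_{\gamma \gamma'}$. Then $0 \leq y_\gamma \leq 34$ and $\sum_\gamma y_\gamma \leq 34k$. Averaging first over the independent choices that make up $\sigma$,
$$E_0 \bar L^2 \leq E \exp \Big( \sum_{\gamma \in \sigma} y_\gamma \Big) \leq E \exp \Big( \frac1s \sum_{\gamma \in \Gamma} (e^{y_\gamma}-1) \Big) \leq e^{Ck/s} \rightarrow 1.$$
Hence $E_0|\bar L-1| \rightarrow 0$, which proves (b). \qed

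\section{Proof of Theorem \ref{thm4}}

\subsection{The adaptive test}

The test combines Neyman--Pearson tests over a Hellinger net, a device that goes back to Le Cam. The point is to show that the net needs only about $\sqrt{\ell}$ elements.

\begin{lem} \label{net}
Suppose that $\max_i K_i \leq C \ell$. There are $N \leq C \ell_2^3 \sqrt{\ell}$ alternatives such that every alternative with $\theta \in \Theta_0$ and $\cH \leq \ell_2$ is within total variation distance $\ell_2^{-1/2}$ of one of them.
\end{lem}

\begin{proof}
Let $\Theta_1 \subset \Theta^o \setminus \{0\}$ be a compact interval containing $\Theta_0$ in its interior. For $\theta \in \Theta_1$ define $\tau(\theta)$ by $\cM(e^{\tau(\theta)},\theta)=1$. Since $n \chi(\epsilon) \leq \cM \leq n \epsilon$, we have $n^{-1} \leq e^{\tau} \leq 2n^{-1/2}$. In particular $|\tau| \leq \ell$.

Let $W_i=\tau(\theta)+\theta Y_i-K_i \psi(\theta)$ and $\Xi(w)=\chi(e^w)$. With $z=e^w/(1+e^w)$ we have $\Xi'/\Xi=2-z \in [1,2]$ and $\Xi''/\Xi=4-5z+2z^2 \in [1,4]$. As $\Xi(w) \leq e^w$ and $\Theta_1 \subset \Theta^o$, we may differentiate under the expectation, and $\tau$ is twice continuously differentiable by the implicit function theorem. Let dots denote derivatives in $\theta$. Differentiating $\sum_i E_0 \Xi(W_i)=1$ twice gives
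$$\sum_i E_0[\Xi''(W_i) \dot W_i^2] = \sum_i [K_i \psi''(\theta)-\ddot \tau] E_0 \Xi'(W_i).$$
The left side is non-negative and $1 \leq \sum_i E_0 \Xi'(W_i) \leq 2$. Therefore
$$0 \leq Q(\theta) := \sum_i E_0[\Xi(W_i) \dot W_i^2] \leq 2(C \ell-\ddot \tau).$$
Multiply by a fixed smooth non-negative function that equals 1 on $\Theta_0$ and is supported in the interior of $\Theta_1$, and integrate by parts twice. As $|\tau| \leq \ell$, we get $\int_{\Theta_0} Q \leq C \ell$. By the Cauchy--Schwarz inequality,
\begin{equation} \label{length}
\int_{\Theta_0} \sqrt{Q(\theta)} \, d \theta \leq C \sqrt{\ell}.
\end{equation}

Write $\epsilon=\rho e^{\tau(\theta)}$. For $\rho \geq 1$ we have $\cM \geq \rho$. So by Lemma \ref{expo}(a), $\cH \leq \ell_2$ implies $\rho \leq R:=C \ell_2$. For $\rho \leq R$ we have $\epsilon \leq \tfrac12$. The likelihood ratio of cell $i$ is $f_i=1+y_i-E_0y_i \geq (1+y_i)/2$, where $y_i=\rho e^{W_i}$. If $\partial$ is the derivative in $\rho$ or in $\theta$ then, by the Cauchy--Schwarz inequality,
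$$E_0 \frac{(\partial f_i)^2}{f_i} \leq 4E_0 \frac{(\partial y_i)^2}{1+y_i}+4(E_0 \partial y_i)^2 \leq 10 E_0 \frac{(\partial y_i)^2}{1+y_i}.$$
Summing over $i$ bounds the Fisher information by $10R^2Q(\theta)$ for $\theta$, and by $10/\min(1,\rho)$ for $\rho$.

The distance $[\sum_i E_0(\sqrt{f_i}-\sqrt{\smash[b]{f_i'}})^2]^{1/2}$ between two alternatives dominates their total variation distance. It is at most the integral of the square root of the Fisher information along a path joining them. By (\ref{length}), a grid of $CR \sqrt{\ell_2}$ values of $\rho$ and $CR \sqrt{\ell \ell_2}$ values of $\theta$ therefore suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(a)]
We first reduce to $\max_i K_i \leq C \ell$. Keep at most $k_1=\lceil C \ell \rceil$ observations in each cell, with $C$ so large that the affinity $e^{k_1 \Lambda(1/2)}$ is at most $n^{-2}$ on $\Theta_0$. Given $\theta$, a truncated cell can be classified as null or non-null with error probabilities at most $n^{-2}$. A fresh sample of size $K_i$ can then be drawn from the selected law. This reproduces the full data to within $n^{-1}$ in total variation, under both hypotheses. So the optimal power at level $2 \alpha_n^-$ after truncation is at least $\pi_n(\alpha_n^-;\epsilon,\theta)-n^{-1}$.

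Now work with the truncated data. Let $\phi_n$ be the maximum of the Neyman--Pearson tests of level $2 \alpha_n^-$ against the $N$ alternatives of Lemma \ref{net}. Its size is at most $2N \alpha_n^- \rightarrow 0$. If $\cH \leq \ell_2$, its power is at least the optimal power at level $2 \alpha_n^-$ minus $2 \ell_2^{-1/2}$.

If $\cH=\ell_2$, this optimal power tends to 1 by Lemma \ref{chern} with $s=\tfrac12$. The test $\phi_n$ is non-decreasing in each $Y_i$, so its power is non-decreasing in $\epsilon$. Hence its power tends to 1 also when $\cH>\ell_2$. This proves the first claim.

For the second claim we may assume, by Lemma \ref{chern} with $s=\tfrac12$, that $(\tfrac14+\delta) \ell_2 \leq \cH \leq \ell_2$. Then $\epsilon \rightarrow 0$ by Lemma \ref{expo}(a), and Lemma \ref{chern} gives
$$1-\pi_n(\alpha_n^-;\epsilon,\theta) \leq \exp \{ s \ell_2 [\tfrac12-2(1-s)(\tfrac14+\delta)+o(1)] \}.$$
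This tends to 0 when $s$ is small and fixed.
\end{proof}

\subsection{The lower bounds}

Let $J(a)=a \log(a/a_0)-a+a_0$, fix $A>a_0$ with $J(A)>1$, and let $n_k^*=\# \{ i : K_i=k \}$. Chernoff's bound gives $En_k^* \leq n^{1-J(k/\ell)}$. Stirling's formula gives $En_k^* \geq ck^{-1/2} n^{1-J(k/\ell)}$. By Markov's and Chebyshev's inequalities, with probability tending to 1,
\begin{equation} \label{design}
\begin{gathered}
\max_i K_i \leq A \ell, \qquad n_k^* \leq \ell^2 n^{1-J(k/\ell)} \mbox{ for all } k, \\
n_k^* \geq \ell^{-1} n^{1-J(k/\ell)} \mbox{ whenever } J(k/\ell) \leq \tfrac34.
\end{gathered}
\end{equation}
We assume (\ref{design}) from now on. For $0 \leq a \leq A$ let
$$B(a,s)=\tfrac1s[1-J(a)+a \Lambda(s)], \qquad B(a)=\min_{1 \leq s \leq 2} B(a,s).$$
Each $B(\cdot,s)$ has second derivative at most $-1/(2A)$. So $B(\cdot)$ has a unique maximizer $a_\theta$ and, with $b_\theta=B(a_\theta)$,
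\begin{equation} \label{quad}
B(a) \leq b_\theta-(a-a_\theta)^2/(4A).
\end{equation}
Both $a_\theta$ and $b_\theta$ are continuous in $\theta$. Moreover $\tfrac12<B(a_0) \leq b_\theta \leq 1-J(a_\theta)$, and $B(\cdot)$ is increasing on $[0,a_0]$. So $a_0 \leq a_\theta<A$.

\begin{lem} \label{move}
The function $a_\theta$ is not constant on $\Theta_0$, and $b_\theta>a_\theta \Lambda'(1)$.
\end{lem}

\begin{proof}
We have
$$s \, \partial_s B(a,s) = a \Lambda'(s)-B(a,s) = \tfrac1s [aI(\mu(s \theta))-1+J(a)].$$
The last bracket is strictly increasing in $s$, so $B(a_\theta,\cdot)$ has a unique minimizer $s_\theta$. Hence $B(\cdot)$ is differentiable at $a_\theta$, and $J'(a_\theta)=\Lambda(s_\theta)$. If $s_\theta=1$ then $a_\theta=a_0$ and $a_0I(\mu(\theta)) \geq 1$, which is excluded. So $s_\theta>1$, and $b_\theta \geq a_\theta \Lambda'(s_\theta)>a_\theta \Lambda'(1)$.

Fix $a$ and suppose that $a_\theta=a$. If $s_\theta=2$ then $\psi(2 \theta)-2 \psi(\theta)=J'(a)$, which has at most one solution $\theta>0$. If $s_\theta<2$ then $\theta^*=s_\theta \theta$ is determined by $aI(\mu(\theta^*))=1-J(a)$, and $\psi(\theta^*)-\theta^* \psi(\theta)/\theta=J'(a)$. As $\psi(\theta)/\theta$ is strictly increasing, this too has at most one solution.
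\end{proof}

The next lemma confines the signal to a window of sample sizes. Let
$${\cal W}_\theta=\{ i : |K_i/\ell-a_\theta| \leq \sqrt{32A \ell_2/\ell} \}.$$

\begin{lem} \label{window}
Uniformly over $\theta \in \Theta_0$ and $\epsilon$ with $\cH \leq \ell_2$, we have $\epsilon \leq \ell^2 n^{-b_\theta}$ and $\sum_{i \notin {\cal W}_\theta} E_0 \kappa(h_i) \rightarrow 0$.
\end{lem}

\begin{proof}
Write $\epsilon=\rho n^{-b_\theta}$. For $k=a \ell$,
\begin{equation} \label{ident}
n^{1-J(a)} \epsilon^s e^{k \Lambda(s)} = \rho^s n^{s[B(a,s)-b_\theta]}.
\end{equation}
For $k=\lceil a_\theta \ell \rceil$ and $\rho \geq 1$, this is at least $c \rho$ for all $s \in [1,2]$. By (\ref{design}) and Lemma \ref{expo}, $\cH \geq c \rho \ell^{-3/2}$. Hence $\rho \leq \ell^2$.

For $k$ outside the window, (\ref{design}), (\ref{quad}) and (\ref{ident}) give $n_k^*U_k \leq \ell^2 \ell^4 e^{-8 \ell_2}=\ell^{-2}$. By Lemma \ref{expo}(b), the sum in question is at most $\ell^4 n^{1-2b_\theta}+A/\ell$, which tends to 0.
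\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(b)]
If $\cH>\ell_2$ at some point of the curve, then $\pi_n(\alpha_n^+;\epsilon(\theta),\theta) \geq 1-o(1)$ there by Lemma \ref{chern} with $s=\tfrac12$, and the claim is immediate. So assume that $\cH \leq \ell_2$ along the curve.

By Lemma \ref{move} and continuity, there are $N \geq c \sqrt{\ell/\ell_2}$ points $\theta_1, \ldots, \theta_N \in \Theta_0$ with disjoint windows. Let $L_j$ be the likelihood ratio of the cells in ${\cal W}_{\theta_j}$ for the alternative $(\epsilon(\theta_j),\theta_j)$. By Lemma \ref{window}, the power of $\phi$ against this alternative is $E_0(\phi L_j)+o(1)$.

The $L_j$ are independent under $H_0$. So $\tilde L=N^{-1} \sum_j L_j \one \{ L_j \leq 1/\alpha_n^+ \}$ has mean at most 1 and variance at most $(N \alpha_n^+)^{-1} \rightarrow 0$. Hence $E_0(\phi \tilde L) \leq E_0 \phi+o(1)$. Finally $E_0(L_j \one \{ L_j>1/\alpha_n^+ \})$ is the power of a test of level $\alpha_n^+$, so it is at most $\pi_n(\alpha_n^+;\epsilon(\theta_j),\theta_j)$. Therefore
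$$\frac1N \sum_{j=1}^N [E_{\epsilon(\theta_j),\theta_j} \phi-\pi_n(\alpha_n^+;\epsilon(\theta_j),\theta_j)] \leq E_0 \phi+o(1). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}(c)]
By (b) it suffices to show that $\pi_n(\alpha_n^+;\epsilon(\theta),\theta) \rightarrow 0$ uniformly in $\theta$.

Suppose first that $\cH=o(\ell_2)$. By Lemma \ref{window} we may remove the signal outside ${\cal W}_\theta$. For a sample size $k$ in the window, Lemmas \ref{move} and \ref{window} give $\log \epsilon+k \Lambda'(1) \leq -c \ell$. As $k \Lambda'' \leq C \ell$ on $[1,2]$, $s_k$ is bounded away from 1. Considering $h_i \leq 2$ and $h_i>2$ separately,
$$(1+h_i) \log(1+h_i)-h_i \leq C[\kappa(h_i)+\epsilon g_i \log_+(\epsilon g_i)].$$
By Lemma \ref{expo}, the Kullback--Leibler divergence of the alternative from the null is then at most $C \cH$. By the data processing inequality, a test of level $\alpha_n^+$ has power at most $(C \cH+\log 2)/\log(1/\alpha_n^+)$, which tends to 0.

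Suppose next that $\cH \leq (\tfrac14-\delta) \ell_2$, and that $\Theta_0$ is so close to 0 that $A \Lambda(3) \leq \tfrac14$ on it. Since $\epsilon^2 \leq C \ell_2/n$, we have $\sum_i E_0|h_i|^3 \leq n \epsilon^3(1+n^{1/4}) \rightarrow 0$. For $h \geq -1$,
\begin{gather*}
|\kappa(h)-\tfrac14 h^2|+|(1+h) \log(1+h)-h-\tfrac12 h^2| \leq C|h|^3, \\
(1+h) \log^2(1+h) \leq Ch^2.
\end{gather*}
So $\cH=\tfrac14 \sum_i E_0h_i^2+o(1)$, where $E_0h_i^2=\epsilon^2(e^{K_i \Lambda(2)}-1)$. Under $H_1$ the log likelihood ratio $\log L$ has mean $2 \cH+o(1)$ and variance $O(\ell_2)$. By Chebyshev's inequality,
$$\pi_n(\alpha_n^+;\epsilon(\theta),\theta) \leq P_1(L>\ell^{1/2-\delta})+\ell^{1/2-\delta} \alpha_n^+ \rightarrow 0. \qedhere$$
\end{proof}

\section*{References}

\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Anderson, T.W. and Darling, D.A. (1952). Asymptotic theory of certain ``goodness of fit'' criteria based on stochastic processes. {\it Ann. Math. Statist.} {\bf 23} 193--212.
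\item Arias-Castro, E. and Wang, M. (2015). The sparse Poisson means model. {\it Electron. J. Stat.} {\bf 9} 2170--2201.
\item Baraud, Y. (2002). Non-asymptotic minimax rates of testing in signal detection. {\it Bernoulli} {\bf 8} 577--606.
\item Cai, T.T. and Wu, Y. (2014). Optimal detection of sparse mixtures against a given null distribution. {\it IEEE Trans. Inform. Theory} {\bf 60} 2217--2232.
\item Cairoli, R. (1970). Une in\'egalit\'e pour martingales \`a indices multiples et ses applications. {\it S\'eminaire de Probabilit\'es IV} 1--27. Springer.
\item Chan, H.P. (2023). Thresholding the higher criticism test statistic for optimality in a heterogeneous setting. arXiv:2311.03763.
\item Chhor, J., Mukherjee, R. and Sen, S. (2022). Sparse signal detection in heteroscedastic Gaussian sequence models: sharp minimax rates. arXiv:2211.08580.
\item Ditzhaus, M. and Janssen, A. (2018). Detectability of nonparametric signals: higher criticism versus likelihood ratio. {\it Electron. J. Stat.} {\bf 12} 4094--4137.
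\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. {\it Ann. Statist.} {\bf 32} 962--994.
\item Donoho, D. and Kipnis, A. (2022). Higher criticism to compare two large frequency tables, with sensitivity to possible rare and weak differences. {\it Ann. Statist.} {\bf 50} 1447--1472.
\item Ingster, Yu.I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. {\it Math. Methods Statist.} {\bf 6} 47--69.
\item Ingster, Yu.I. (2001, 2002). Adaptive detection of a signal of growing dimension I, II. {\it Math. Methods Statist.} {\bf 10} 395--421 and {\bf 11} 37--68.
\item Ingster, Yu.I. and Suslina, I.A. (2003). {\it Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Kotekal, S. (2021). Statistical limits of sparse mixture detection. arXiv:2104.02507.
\item Le Cam, L. (1986). {\it Asymptotic Methods in Statistical Decision Theory}. Springer.
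\item Porter, T. and Stewart, M. (2020). Beyond HC: more sensitive tests for rare/weak alternatives. {\it Ann. Statist.} {\bf 48} 2230--2252.
\item Walther, G. (2013). The average likelihood ratio for large-scale multiple testing and detecting sparse mixtures. {\it IMS Collections} {\bf 9} 317--326.
\end{list}

\end{document}
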